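\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\begin{abstract}
We derive the energy statistics of a billiard with small, rapid wall oscillations from its deterministic dynamics, in any dimension and with no ergodicity assumption. For wall motions with finitely many harmonics, under a twist condition on the flight times, we prove that the dynamics become Markovian in the quivering limit of Demers and Jarzynski. We then prove that fast particles diffuse on the first integrals of the frozen billiard, and we identify the generator. The diffusion equation that was proposed to be universal is correct if and only if these first integrals obey two sum rules. The rules hold in every ergodic billiard and fail in every smooth oval and every rational polygon. We find the correct asymptotic distributions for balls and boxes. The exponent of Fermi acceleration is universal: if the oscillation amplitude is bounded below along the wall, the mean energy lies between multiples of $t^2$ and $t^2\log^2t$ for every shape.
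\end{abstract}

\title{Energy diffusion in a quivering billiard of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A particle that bounces off moving walls exchanges energy with them. The statistics of this exchange underlie Fermi acceleration \cite{Fermi,Ulam,LL} and the wall formula for nuclear dissipation \cite{Blocki,JS}, and similar statistics govern heating by rapid driving \cite{HJ}. They are usually computed by treating the wall's phase at each collision as random and then writing a Fokker-Planck equation for the energy. Neither step is automatic in a deterministic system.

Demers and Jarzynski \cite{DJ} singled out a limit in which both steps should be exact. In their quivering limit, the amplitude and period of the wall motion vanish together. They argued on physical grounds that collisions then become stochastic, and that the energy obeys the same diffusion equation in every billiard of a given dimension, up to a rescaling of time. They left a mathematical treatment open. Our purpose is to prove the first assertion and to replace the second by a law that is valid for every shape. This law reduces to theirs under a condition that we show to be necessary and sufficient, and it differs from theirs in many familiar billiards.

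In Sec.~\ref{sec:II} we analyze a single flat wall and then derive the quivering billiard from the deterministic dynamics (Theorem~\ref{th:1}). In Sec.~\ref{sec:III} we find the diffusion limit (Theorem~\ref{th:2}) and determine when it takes the form given in Ref.~\cite{DJ} (Theorem~\ref{th:3}). Section~\ref{sec:IV} compares these results with earlier work and bounds the energy growth (Theorem~\ref{th:4}). Examples follow in Sec.~\ref{sec:V} and conclusions in Sec.~\ref{sec:VI}. Two one-dimensional arguments are deferred to the appendix.

\section{The Quivering Limit}\label{sec:II}

On the scale of the oscillation amplitude a smooth wall looks flat, so we begin with a flat wall. Repeated collisions must be included. In two or more dimensions even a fast particle occasionally arrives with a small normal velocity.

\subsection{A Single Flat Wall}\label{sec:IIA}

Let a wall have position $y=h(t)$, where $h$ is a nonconstant real trigonometric polynomial of period $2\pi$. Write $u=h'$ and $U=\max|u|$. Let $P(\dd u)$ be the distribution of $u$ at a uniformly chosen time. Its mean is zero, and we denote its second moment by $M_2$.

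Fix $Y>\max|h|$. A particle crosses the level $y=-Y$ at time $\Psi$, moving toward the wall with speed $w$. We call the ensuing passage \emph{regular} if the particle crosses this level again after finitely many collisions and is never tangent to the wall in spacetime. Its exit speed $w'$ is an analytic function on the open set of regular pairs $(\Psi,w)$. Let $K(w,\dd w')$ be the distribution of $w'$ when $\Psi$ is uniform modulo $2\pi$, and put $\dd\mu=w\,\dd w\,K(w,\dd w')$.

\begin{lemma}\label{lem:flat}
(i) If $w>3U$, there is exactly one collision, and
\begin{equation}\label{single}
w'=w-2u,\qquad \dd\mu=(w-u)\,\dd w\,P(\dd u).
\end{equation}
If $w\le3U$, then $w'\le5U$.
(ii) Almost every passage is regular, and both marginals of $\mu$ equal $w\,\dd w$.
(iii) For each $w$, the derivative $\partial w'/\partial\Psi$ vanishes for at most countably many regular $\Psi$.
\end{lemma}

\begin{proof}
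A collision changes the particle's velocity from $c>u$ to $2u-c<u$. If $w>3U$, the new velocity is below $-U$ and the wall cannot catch up. The collision time $s$ solves $h(s)=-Y+w(s-\Psi)$, so $\dd\Psi=(1-u(s)/w)\,\dd s$. This gives Eq.~\eqref{single}. If $w\le3U$, the velocity before every collision lies in $(-U,3U]$, so $w'\le5U$.

For (ii), the map from one contact with the wall or the level $-Y$ to the next is injective. It preserves the flux measure, which is $|c-u|\,\dd c\,\dd t$ on the wall and $|c|\,\dd c\,\dd t$ on the level. Tangencies form a null set. Consider entrances of bounded speed that never exit. Their successive images are disjoint and lie in a set of finite measure, so they also form a null set. By time reversal, almost every exit state is reached. Thus passages preserve $w\,\dd w\,\dd\Psi$. Part (iii) is proved in the appendix.
\end{proof}

Equation~\eqref{single} contains the flux factor of Hammersley and Brahic \cite{Hammersley,Brahic}. At low speeds, the kernel $K$ takes the place of the rule for redrawing $u$ that was used in Ref.~\cite{DJ}.

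\subsection{Arbitrary Time-Dependent Billiards}\label{sec:IIB}

Let $Q\subset\mathbb R^d$ be a bounded Lipschitz domain. Apart from a closed set of edges of zero surface measure, its boundary consists of finitely many $C^\infty$ pieces, with outward normal $\bn$. At time $t$ the boundary point $\bq$ is displaced to
\begin{equation}\label{wall}
\bq+a\,h(\bq,t/a)\,\bn(\bq).
\end{equation}
Here $h(\bq,\cdot)$ is a real trigonometric polynomial of mean zero and degree at most $N$, with smooth and bounded coefficients. Each piece is either at rest, or is \emph{moving}, meaning that $h(\bq,\cdot)\not\equiv0$ for almost every $\bq$ on it. At least one piece moves. How the displaced pieces are joined within a vanishing distance of the edges will not matter. The quantities $U$, $P$, $M_2$ and $K$ now depend on $\bq$, and $M_2\le U^2\le2NM_2$. The quivering limit is $a\to0$, and the billiard with static walls $\partial Q$ is called \emph{frozen}.

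Phase space is $X=Q\times\mathbb R^d$, with volume element $\dd X$, and $v=|\bv|$. A collision is labeled by its location $\bq$, tangential velocity $\bp$ and normal speed $w=v\sin\theta>0$. These labels form a space $\Gamma$ with the flux measure $\dd\nu=w\,\dd w\,\dd\bp\,\dd S$. Along free flights $\dd X=\dd\nu\,\dd t$, and hence
\begin{equation}\label{green}
\int_X\bv\cdot\nabla_{\bq}f\,\dd X=\int_\Gamma(f^{\rm in}-f^{\rm out})\,\dd\nu ,
\end{equation}
where $f^{\rm in}$ and $f^{\rm out}$ are the boundary values at the velocities $\bp+w\bn$ and $\bp-w\bn$. Frozen trajectories that meet an edge or a tangency form a null set, which we discard.

We define the \emph{quivering billiard} as follows. The particle flies freely in $Q$. At each collision $\bp$ is kept and $w$ is replaced by a sample from $K(w,\cdot)$, with $w'=w$ on a wall at rest. If collisions accumulate in finite time, the particle is removed. By Lemma~\ref{lem:flat} the collision chain preserves $\nu$. The evolution therefore does not increase phase-space volume, and it defines a strongly continuous contraction semigroup on $L^2(X)$.

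For a particle that leaves a moving piece with normal speed $w'$, let $T$ be the time that it takes to reach a moving piece again in the frozen billiard. The \emph{twist condition} is
\begin{equation}\label{twist}
\partial T/\partial w'\ne0\qquad\text{for $\nu$-almost every $(\bq,\bp,w')$ on the moving pieces.}
\end{equation}
It holds in the Fermi-Ulam model, where $T=2L/w'$. If the whole wall moves, differentiating the endpoint $\bq'=\bq+T(\bp-w'\bn)$ gives $\partial T/\partial w'=T\,(\bn\cdot\bn')/(\bv\cdot\bn')$. The condition then holds whenever pairs of boundary points with perpendicular normals form a null set. This includes all boundaries whose Gauss curvature is nonzero almost everywhere, and all polygons without perpendicular sides.

For small $a$, we count each passage through the layer of width $O(a)$ around a moving piece as one \emph{encounter}.

\begin{theorem}\label{th:1}
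Assume the twist condition, and let the initial state have any probability density on $X$. Fix $t$ and $n$. As $a\to0$, the times, locations and velocities of the first $n$ encounters before time $t$ converge jointly in distribution to those of the quivering billiard.
\end{theorem}

\begin{proof}
Write points near a moving piece as $\bq+y\bn(\bq)$ and take $Y>\sup|h|$. An encounter begins when the particle crosses $y=-aY$ toward the wall, with state $z=(\bq,\bv)$ and phase $\Psi=t/a$ modulo $2\pi$. Magnify space and time by $1/a$ about this event. The equations of the wall and of the surface $y=-aY$ then depend smoothly on $a$ up to $a=0$, where they become those of Sec.~\ref{sec:IIA}.

Suppose that the flat passage is regular, and that the following frozen trajectory reaches a moving piece without meeting an edge or a tangency. By the implicit function theorem, the next entrance state $z_a'$ and the time $T_a$ between the two entrances converge locally in $C^1$ to their flat-wall values $z'(z,\Psi)$ and $T(z,\Psi)$. We call $(z,\Psi)$ \emph{good} if, in addition,
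\[
\frac{\partial T}{\partial\Psi}=\frac{\partial T}{\partial w'}\frac{\partial w'}{\partial\Psi}\neq0 .
\]
The good set is open. It has full measure by Poincar\'e recurrence, Lemma~\ref{lem:flat} and Eq.~\eqref{twist}. Let $Z_0$ contain all entrance states. Let $Z_{n+1}$ contain those $z$ for which, for almost every $\Psi$, the pair $(z,\Psi)$ is good and $z'(z,\Psi)\in Z_n$. Since the random map $z\mapsto z'$ preserves $\nu$, every $Z_n$ has full measure.

We prove the following claim by induction on $n$. \emph{Let $z\in Z_n$, and let curves $z_a(\Psi)$ converge in $C^1[0,2\pi]$ to the constant $z$ along some sequence $a\to0$. If $\Psi$ is uniform, then the first $n$ encounters and flights starting from $(z_a(\Psi),\Psi)$ converge in distribution to those of the quivering billiard starting from $z$.}

The case $n=0$ is empty. Let $z\in Z_{n+1}$, and let $J$ be a compact interval of good phases. Along the curve, $z_a'$ and $T_a$ converge in $C^1(J)$. The next phase is $\Psi'=\Psi+T_a/a$, so
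\begin{equation}\label{stretch}
a\,\frac{\dd\Psi'}{\dd\Psi}\longrightarrow\frac{\partial T}{\partial\Psi}(z,\Psi)\neq0
\end{equation}
uniformly on $J$. Cut $J$ into cells on which $\Psi'$ runs from one multiple of $2\pi$ to the next. The cells, and the two leftover end pieces, have length $O(a)$. By Eq.~\eqref{stretch}, the conditional density of $\Psi'$ on a cell tends uniformly to a constant. As a function of $\Psi'$, the state $z_a'$ has derivative $O(a)$.

For almost every $\Psi_0\in J$, the induction hypothesis therefore applies to the cell containing $\Psi_0$, with limiting state $z'(z,\Psi_0)$. The data of the first step converge on that cell to their values at $(z,\Psi_0)$. We average a bounded continuous function of all $n+1$ steps over the cell, and then integrate over $\Psi_0$ by dominated convergence. Finitely many disjoint intervals $J$ cover all but an arbitrarily small part of $[0,2\pi]$, so the claim follows.

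Finally, approximate the initial density in $L^1$ by a continuous one, and decompose it along short segments $(\bq_0+s\bv,\bv)$. For almost every segment there are two possibilities. Its frozen trajectory may avoid the moving pieces up to time $t$, and then it is unaffected for small $a$. Otherwise it reaches some $z\in Z_n$. In that case all points of the segment have the same entrance state $z_a\to z$, and the entrance phase is linear in $s$ with slope $-1/a$. Cutting the segment into cells and applying the claim completes the proof.
\end{proof}

\section{Energy Statistics}\label{sec:III}

We now consider speeds of order $1/\ep$. Collisions perturb only the normal speed $w$, and about $\ep^{-2}$ of them are needed to change it appreciably. Meanwhile the frozen dynamics average out everything except their own first integrals. We first construct a diffusion on these integrals, and then prove that it is the limit. Below, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(X)$. An \emph{ensemble} is a bounded probability density on $X$ with bounded support.

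\subsection{First integrals}\label{sec:IIIA}

A \emph{first integral} is a measurable function $\psi$ on $X$ that is constant along flights and satisfies $\psi^{\rm in}=\psi^{\rm out}$. It is then also a function on $\Gamma$. Define
\begin{equation}\label{form}
\cE(\psi,\phi)=2\int_\Gamma M_2(\bq)\,\partial_w\psi\,\partial_w\phi\,\dd\nu .
\end{equation}
We call a first integral $\psi\in L^2(X)$ \emph{admissible}, and write $\psi\in\cD$, if it has a weak derivative in $w$ where $M_2>0$ and if $\cE(\psi,\psi)<\infty$.

The form $\cE$ is closed. Indeed, convergence in $L^2(X)$ gives convergence almost everywhere on $\Gamma$ along a subsequence. On each half-line $w>0$, this and convergence of the derivatives identify the derivative of the limit. Let $\cH$ be the closure of $\cD$ in $L^2(X)$, and let $\Pi$ be the orthogonal projection onto $\cH$. Let $A\geq0$ be the self-adjoint operator on $\cH$ defined by $(A\psi,\phi)=\cE(\psi,\phi)$.

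We need one geometric estimate. A Lipschitz domain admits a smooth vector field $\boldsymbol\xi$ with $\boldsymbol\xi\cdot\bn\ge1$ almost everywhere on $\partial Q$ \cite[Lemma 1.5.1.9]{Grisvard}. For a first integral $\Phi\ge0$, apply Eq.~\eqref{green} to $\Phi\,\boldsymbol\xi\cdot\bv/v^2$, truncating first if necessary. This gives $\int\Phi\,wv^{-2}\dd\nu\le C\int\Phi\,\dd X$. Put $r=\sqrt v$. Since $(\partial_wr)^2\le w/4v^2$, there is a constant $\gamma$ such that
\begin{equation}\label{virial}
2\int_\Gamma M_2\,\Phi\,(\partial_wr)^2\,\dd\nu\le\gamma\int_X\Phi\,\dd X .
\end{equation}

Thus $\cD$ is stable under multiplication by bounded Lipschitz functions of $r$. It is also stable under truncation of values. These two facts imply that $\Pi$ does not increase the largest speed in the support of a function, and that it preserves positivity. Let $\chi_R=\chi_1(r/R)$ be a smooth cutoff that equals one for $r\le R$ and zero for $r\ge2R$. Truncating and multiplying by $\chi_R$ shows that bounded functions of bounded support are dense in $\cD$, in the norm given by $\|\psi\|^2+\cE(\psi,\psi)$.

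For an ensemble $\rho_0$, put
\begin{equation}\label{rho}
\rho_t=e^{-tA}\,\Pi\rho_0\qquad(t>0).
\end{equation}
We control its tail by the weighted estimate of Gaffney and Davies \cite{Davies}. For $0<\beta\le1$ and $b=e^{\beta\min(r,R)}$, the Cauchy-Schwarz inequality and Eq.~\eqref{virial} give
\[
\frac{\dd}{\dd t}\|b\rho_t\|^2=-2\cE(\rho_t,b^2\rho_t)\le-2\int M_2b^2(\partial_w\rho_t)^2\dd\nu+4\gamma\beta^2\|b\rho_t\|^2 .
\]
Integrating and letting $R\to\infty$, we find
\begin{equation}\label{tail}
\|e^{\beta r}\rho_t\|^2+2\int_0^t\dd s\int M_2e^{2\beta r}(\partial_w\rho_s)^2\dd\nu\le Ce^{4\gamma\beta^2t},
\end{equation}
with $C$ independent of $\beta$ and $t$. By Eqs.~\eqref{virial} and \eqref{tail}, $\int_0^t\cE(\rho_s,\chi_R)\,\dd s\to0$ as $R\to\infty$. Hence $\int\rho_t\,\dd X=1$.

\subsection{Energy diffusion}\label{sec:IIIB}

\begin{theorem}\label{th:2}
Draw $(\bq,\mathbf V)$ from an ensemble $\rho_0$, and release a particle from $\bq$ with velocity $\mathbf V/\ep$ in the quivering billiard. For every shape $Q$, every $t>0$ and every bounded continuous $\phi$,
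\begin{equation}\label{limit}
\lim_{\ep\to0}\big\langle\phi\big(\ep\,v(t/\ep)\big)\big\rangle=\int_X\phi(v)\,\rho_t\,\dd X .
\end{equation}
The probability of removal before time $t/\ep$ tends to zero. Under the twist condition, Eq.~\eqref{limit} also holds for the deterministic billiard \eqref{wall}, provided that $a\to0$ sufficiently fast as $\ep\to0$.
\end{theorem}

The difficulty is that admissible integrals need not be smooth, and that $K$ is in general neither reversible nor explicit. The following estimate, proved in the appendix, deals with both points. Let $K_\ep$ and $\mu_\ep$ belong to the flat wall $\ep h$. For functions of $w$, define
\begin{equation}\label{DB}
D_\ep(F)=\ep^{-2}\!\int\big[F(w')-K_\ep F(w)\big]^2\dd\mu_\ep,\qquad
B_\ep(F,\phi)=\ep^{-2}\!\int(F-K_\ep F)\,\phi\,w\,\dd w .
\end{equation}

\begin{lemma}\label{lem:B}
If $F$ and $\phi$ are bounded and $\phi$ has bounded support, then
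\begin{equation}\label{Bbound}
|B_\ep(F,\phi)|\le C_N\Big[D_\ep(F)^{1/2}+U\sup|F|\Big]\Big(U^2\!\int(\partial_w\phi)^2\,w\,\dd w\Big)^{1/2},
\end{equation}
where $C_N$ depends only on the degree bound $N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Multiply velocities and times by $\ep$. Flights then obey $\dot\bq=\ep^{-2}\bv$, and collisions are governed by $K_\ep$. Let $S^\ep_t$ be the semigroup of this process. Fix $\lambda>0$ and a bounded $g\ge0$ of bounded support, and put $f_\ep=\int_0^\infty e^{-\lambda t}S^\ep_tg\,\dd t$. Then $0\le f_\ep\le\sup g/\lambda$, and
\begin{equation}\label{resolvent}
\lambda f_\ep-\ep^{-2}\bv\cdot\nabla_{\bq}f_\ep=g,\qquad f_\ep^{\rm in}=K_\ep F_\ep,\qquad F_\ep\equiv f_\ep^{\rm out}.
\end{equation}
We will show that $f_\ep\to(\lambda+A)^{-1}\Pi g$ in $L^2(X)$. From now on, $D_\ep$ and $B_\ep$ include integration over $\dd\bp\,\dd S$.

\emph{A priori bound.} First remove the particle when its speed exceeds $R$, so that all integrals are finite. The resulting function vanishes for $v>R$ and satisfies Eq.~\eqref{resolvent} for $v\le R$. Multiply by $f_\ep$ and use Eq.~\eqref{green}. Lemma~\ref{lem:flat}(ii) gives $\int[F^2-(K_\ep F)^2]\,\dd\nu=\ep^2D_\ep(F)$, and so
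\begin{equation}\label{apriori}
\lambda\|f_\ep\|^2+\tfrac12D_\ep(F_\ep)\le(g,f_\ep).
\end{equation}
This inequality survives the limit $R\to\infty$ by monotone convergence and Fatou's lemma. In particular, $\|f_\ep\|$ and $D_\ep(F_\ep)$ are bounded.

\emph{Limits are admissible.} Pass to a subsequence along which $f_\ep\to f$ weakly in $L^2(X)$ and $F_\ep\to F$ weakly-$*$ in $L^\infty(\Gamma)$. By a test function we mean a bounded function $\chi$ on $\Gamma$ that has bounded support, vanishes for small $w$, and has bounded $w$-derivatives of each order. For small $\ep$, only single collisions \eqref{single} contribute to integrals against $\chi$. Since $|w'-w|=O(\ep)$, the functions $K_\ep F_\ep$ also converge weakly-$*$ to $F$. By Eq.~\eqref{resolvent}, $f_\ep$ varies along a flight by $O(\ep^2)$ times its length divided by $v$. Hence $f$ is a first integral, with boundary value $F$.

Now substitute $w=w'+2\ep u$ and $\dd\mu_\ep=(w'+\ep u)\,\dd w'P(\dd u)$ in the term containing $F_\ep(w')$ below. Because $P$ has mean zero, Taylor expansion gives
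\[
\ep^{-1}\!\int\big[F_\ep(w')-K_\ep F_\ep(w)\big]\,u\,\chi(w)\,\dd\mu_\ep\,\dd\bp\,\dd S\longrightarrow2\int M_2\,F\,\partial_w(w\chi)\,\dd w\,\dd\bp\,\dd S .
\]
By the Cauchy-Schwarz inequality, the absolute value of the limit is at most $\liminf D_\ep(F_\ep)^{1/2}\,(\int M_2\chi^2\dd\nu)^{1/2}$. Therefore $F$ has a weak derivative in $w$ where $M_2>0$, and
\begin{equation}\label{lsc}
f\in\cD,\qquad\cE(f,f)\le\liminf\tfrac12D_\ep(F_\ep).
\end{equation}

\emph{The limiting equation.} Let $\phi\in\cD$ be bounded, with bounded support. Equations~\eqref{green} and \eqref{resolvent} give
\begin{equation}\label{weak}
\lambda(f_\ep,\phi)+B_\ep(F_\ep,\phi)=(g,\phi).
\end{equation}
For a test function $\chi$, the same substitution as above shows that
\[
B_\ep(F_\ep,\chi)=\ep^{-2}\!\int F_\ep(w')\big[\chi(w')-\chi(w)\big]\dd\mu_\ep\,\dd\bp\,\dd S
\longrightarrow-2\int M_2F\,\partial_w(w\,\partial_w\chi)\,\dd w\,\dd\bp\,\dd S=\cE(F,\chi).
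\]
Regard $\phi$ simply as a function on $\Gamma$. There are test functions $\chi_k$, with a common bounded support, such that $\cE(\phi-\chi_k,\phi-\chi_k)\to0$. To construct them, multiply $\phi$ by logarithmic cutoffs $c_k(w)$ at $w=0$, chosen so that $\int(c_k')^2w\,\dd w\to0$, and mollify in $w$. Integrating Eq.~\eqref{Bbound} over the bounded set of $(\bq,\bp)$ involved shows that $B_\ep(F_\ep,\phi-\chi_k)\to0$ uniformly in $\ep$. Thus Eq.~\eqref{weak} becomes
\[
\lambda(f,\phi)+\cE(f,\phi)=(g,\phi).
\]
Such $\phi$ are dense in $\cD$, so $f=(\lambda+A)^{-1}\Pi g$ for every subsequence.

\emph{Conclusion.} Equations~\eqref{apriori} and \eqref{lsc} yield $\limsup\lambda\|f_\ep\|^2\le(g,f)-\cE(f,f)=\lambda\|f\|^2$, so the convergence is strong. It extends to all $g\in L^2(X)$ by linearity and contractivity. The Trotter-Kato theorem \cite[Theorem 1.6.1]{EK} states that strong convergence of resolvents of contraction semigroups implies strong convergence of the semigroups on the space where the limiting one acts. Hence $S_t^\ep\phi\to e^{-tA}\phi$ for every $\phi\in\cH$. In particular $\rho_t\ge0$.

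Continuous, compactly supported functions of $v$ belong to $\cH$, and pairing with $\rho_0$ gives Eq.~\eqref{limit} for them. Since $\rho_t$ has mass one, no probability escapes or is removed, and bounded $\phi$ are covered as well. Finally, a particle that has not been removed has had finitely many encounters. Theorem~\ref{th:1}, applied at fixed $\ep$ with $n$ large, therefore gives the deterministic statement.
\end{proof}

\subsection{Universality}\label{sec:IIIC}

Let $\overline{u^2}$ be the average of $M_2$ over $\partial Q$. Let $\bar l=|Q||S^{d-1}|/(|\partial Q||B^{d-1}|)$ be the mean free path, where $S^{d-1}$ and $B^{d-1}$ are the unit sphere and ball. Consider the two sum rules
\begin{equation}\label{rules}
\int_\Gamma M_2\,\psi\,\dd\nu=\frac{\overline{u^2}}{\bar l}\int_Xv\,\psi\,\dd X,\qquad
\int_\Gamma M_2\sin^2\theta\;\psi\,\dd\nu=\frac{2}{d+1}\,\frac{\overline{u^2}}{\bar l}\int_Xv\,\psi\,\dd X .
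\end{equation}
The first is the wall formula for the distribution $\psi$. The second is its counterpart for the variance of the energy. Integration over angles shows that both hold when $\psi$ is \emph{radial}, that is, a function of $v$ alone.

For radial $\phi$ we therefore have $\cE(\phi,\phi)=\kappa\int v\,\phi'^2\dd X$. The operator of this restricted form is
\begin{equation}\label{A0}
A_0=-\kappa\,(v\,\partial_v^2+d\,\partial_v),\qquad\kappa=\frac{4\,\overline{u^2}}{(d+1)\,\bar l}.
\end{equation}
Up to a scale factor, $-A_0$ generates the squared Bessel process of dimension $2d$. In terms of $E=mv^2/2$, the evolution $e^{-tA_0}$ is the equation of Demers and Jarzynski,
\begin{equation}\label{FP}
\partial_t\eta=\frac{2\alpha}{d+1}\,\partial_E\Big[E^{\frac{d+1}2}\partial_E\big(E^{\frac{2-d}2}\eta\big)\Big],\qquad\alpha=\frac{4\sqrt{2m}\;\overline{u^2}}{\bar l}.
\end{equation}
Under it, $v/\kappa t$ tends to a gamma variable with density $x^{d-1}e^{-x}/(d-1)!$. For nonergodic billiards, Ref.~\cite{DJ} allows $\alpha$ to depend on time and on the ensemble. Our criterion covers this possibility too.

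\begin{theorem}\label{th:3}
The following statements about the limiting energy distribution are equivalent.

(a) It evolves by Eq.~\eqref{FP} for every ensemble.

(b) It evolves by Eq.~\eqref{FP} for every radial ensemble.

(c) For every ensemble, it evolves by Eq.~\eqref{FP} after some change of time $t\mapsto\hat t$, which may depend on the ensemble.

(d) The sum rules \eqref{rules} hold for every bounded $\psi\in\cD$ that is supported in a shell $0<v_1\le v\le v_2$.
\end{theorem}

\begin{proof}
Let $\phi$ range over smooth radial functions that are constant near $v=0$ and vanish for large $v$. They are dense among the radial elements of $\cD$. For bounded $\psi\in\cD$, integration by parts in $w$ gives
\begin{equation}\label{parts}
\cE(\psi,\phi)=-2\int M_2\,\psi\Big[\phi''\sin^2\theta+\frac{\phi'}{v}\,(2-\sin^2\theta)\Big]\dd\nu .
\end{equation}
Applying (d) to $\psi\phi''$ and $\psi\phi'/v$, and then removing the restriction to bounded $\psi$ by truncation, we obtain
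\begin{equation}\label{key}
\cE(\psi,\phi)=(\psi,A_0\phi)\qquad\text{for all }\psi\in\cD\text{ and all }\phi .
\end{equation}
Conversely, suppose that Eq.~\eqref{key} holds and that $\psi$ is as in (d). Choosing $\phi=v^2$ on the shell gives the first sum rule. Choosing $\phi=v$ there, with $v\psi$ in place of $\psi$, then gives the second. So (d) is equivalent to Eq.~\eqref{key}.

Assume Eq.~\eqref{key}, and let $\bar\psi$ be the microcanonical average of $\psi\in\cD$ at each speed. Then $(\bar\psi,A_0\phi)=\cE(\psi,\phi)$, which is bounded by a multiple of $\cE(\phi,\phi)^{1/2}$. Since $\phi'$ is an arbitrary element of $C_c^\infty(0,\infty)$, it follows that $\bar\psi\in\cD$. It also follows that $\cE(\psi,f)=\cE(\bar\psi,f)$ for all radial $f\in\cD$. For radial $g$, the function $f=(\lambda+A_0)^{-1}g$ therefore satisfies $\lambda(f,\psi)+\cE(f,\psi)=(g,\psi)$ for all $\psi\in\cD$. Thus $A$ and $A_0$ have the same resolvents and semigroups on radial functions. This proves (a), which contains (b) and (c).

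Next, recall the variational formula
\[
\big(g,(\lambda+A)^{-1}g\big)=\max_{\psi\in\cD}\big[2(g,\psi)-\lambda\|\psi\|^2-\cE(\psi,\psi)\big],
\]
whose unique maximizer is $(\lambda+A)^{-1}g$. For $A_0$ the maximum runs over radial $\psi$ only. Hence, for radial $g$,
\begin{equation}\label{compare}
\big(g,(\lambda+A)^{-1}g\big)\ge\big(g,(\lambda+A_0)^{-1}g\big),
\end{equation}
and equality forces the two maximizers to coincide. If (b) holds, then linearity, density and a Laplace transform give equality for all radial $g$. Taking $g=(\lambda+A_0)\phi$ yields Eq.~\eqref{key}.

Finally, assume (c). Let $\psi\ge0$ be as in (d), and let $\chi\ge0$ be a smooth radial bump in a disjoint shell. Take $\rho_0$ proportional to $\psi+\chi$. Then $(\rho_t,g)=(\rho_0,e^{-\hat tA_0}g)$ for all radial $g\in L^2(X)$. For $g=\bar\rho_0$ the right side is strictly decreasing in $\hat t$, so $\hat t\to0$ as $t\to0$. Expanding with $g=\phi$ gives
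\[
t\,\cE(\rho_0,\phi)+o(t)=\hat t\,(\rho_0,A_0\phi)+o(\hat t).
\]
Choose $\phi'$ supported in the shell of $\chi$, with $(\chi,A_0\phi)\ne0$. This shows that $\hat t/t\to1$. A general $\phi$ now gives $\cE(\psi,\phi)=(\psi,A_0\phi)$. Splitting a signed $\psi$ into its positive and negative parts, we obtain (d) as in the first paragraph.
\end{proof}

The energy statistics in any billiard are thus given by Eq.~\eqref{rho}, and they reduce to Eq.~\eqref{FP} exactly when no admissible integral violates the sum rules. Equation~\eqref{compare} also fixes the sign of the error. For a radial ensemble, the overlap $(\rho_0,\rho_t)$, averaged in time with the weight $e^{-\lambda t}$, is never smaller than Eq.~\eqref{FP} predicts.

\section{Discussion}\label{sec:IV}

\subsection{Consistency and earlier work}

If the frozen billiard is ergodic, every first integral is radial. Theorem~\ref{th:3} then establishes Eq.~\eqref{FP}, with no assumption on mixing. This confirms the predictions of Refs.~\cite{DJ,JS,Jar} for chaotic containers in the quivering limit. The step in Ref.~\cite{DJ} that does not extend to all shapes is the fluctuation-dissipation relation, which treats the ensemble as uniform on each energy shell. The simulations reported there use a one-dimensional billiard and a chaotic one, where this difficulty does not arise. That symmetries can spoil the wall formula under slow driving was already recognized in Ref.~\cite{Blocki}. Theorem~\ref{th:3} shows that they can do so even when the collision phases are independent.

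The cutting of stretched curves in Theorem~\ref{th:1} is a simple form of Dolgopyat's method of standard pairs \cite{Dolgopyat}. Blumenthal, De Simoi and Zhang \cite{BDZ} used that method to prove a diffusion limit for a slow-fast standard map, with a power-law relation between the parameters. Their map has one degree of freedom, so the question of shape does not arise, and it has no repeated collisions.

Averaging onto first integrals goes back to Freidlin and Wentzell \cite{FW}. For diffusions with a large incompressible drift, the role of first integrals in the Sobolev space $H^1$ was found in Refs.~\cite{BHN,CKRZ}. Limits of the corresponding Dirichlet forms and resolvents were obtained in Refs.~\cite{BvR,FS}. The idea of restricting the form \eqref{form} to first integrals comes from this literature. Those theorems concern a smooth flow with diffusion in the bulk. Here the noise consists of jumps, acts only at the wall and in one velocity direction, and need not be reversible. Lemma~\ref{lem:B} is what replaces their elliptic estimates.

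\subsection{Fermi acceleration}

Although the distribution depends on the shape, the growth exponent does not. Write $\langle\cdot\rangle_t$ for an average with respect to $\rho_t$, and let $\Delta$ be the diameter of $Q$.

\begin{theorem}\label{th:4}
For every shape and every ensemble, $\langle E\rangle_t\le Ct^2\log^2t$ for $t\ge2$. If $M_2\ge M_*>0$ almost everywhere on the wall, then also
\begin{equation}\label{lower}
\langle v\rangle_t\ge\langle v\rangle_0+\frac{2M_*}{\Delta}\,t,\qquad\langle E\rangle_t\ge\frac{2mM_*^2}{\Delta^2}\,t^2 .
\end{equation}
\end{theorem}

\begin{proof}
Take $\beta=(\log t/t)^{1/2}$ in Eq.~\eqref{tail}. Since $\|e^{-\beta r/2}\|=C\beta^{-d}$, the Cauchy-Schwarz inequality gives $\langle e^{\beta r/2}\rangle_t\le t^{C}$. By Markov's inequality, $\langle r^4\rangle_t\le C(\log t/\beta)^4$, which is the upper bound.

For the lower bound, test the evolution against $v\chi_R$ and integrate by parts in $w$. The terms containing $\partial_w\chi_R$ vanish as $R\to\infty$, by Eqs.~\eqref{virial} and \eqref{tail}. As in Eq.~\eqref{parts}, we obtain
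\[
\langle v\rangle_t-\langle v\rangle_0=2\int_0^t\dd s\int M_2\,\rho_s\,\frac{2-\sin^2\theta}{v}\,\dd\nu\ge2M_*\int_0^t\dd s\int\frac{\rho_s}{v}\,\dd\nu .
\]
A flight lasts at most $\Delta/v$, so $1=\int\rho_s\,\dd X\le\Delta\int(\rho_s/v)\,\dd\nu$. This proves the first inequality in Eq.~\eqref{lower}. The second follows from $\langle v^2\rangle_t\ge\langle v\rangle_t^2$.
\end{proof}

The constant $2M_*/\Delta$ cannot be improved. It is exact for an interval whose two ends have the same $M_2$. It is also the mean of the asymptotic distribution of $v/t$ in a ball, as we show in Sec.~\ref{sec:V}.

\subsection{Approximate quivering}

Our theorems give no rate of convergence in $a$. In particular, we have not proved the estimate of Ref.~\cite{DJ} that quivering is accurate for $v\ll U\sqrt{\bar l/a}$. Statements about large $t$ refer to the limiting evolution \eqref{rho}, which starts from a fast ensemble with a density. The restriction to finitely many harmonics is used in Lemmas~\ref{lem:flat}(iii) and \ref{lem:B}. It includes every sinusoidal motion, with arbitrary smooth amplitude and phase along the wall, but it excludes the triangle wave simulated in Ref.~\cite{DJ}. The twist condition is needed only to pass from the deterministic billiard to the quivering one.

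\section{Examples}\label{sec:V}

We now apply the criterion to two large families of tables, and then solve two models in which it fails.

\emph{Ovals.} Let $Q$ be a planar $C^\infty$ domain with positive curvature. We use Lazutkin's theorem \cite{Lazutkin}, in the form proved by Kovachev and Popov \cite{KP}; see also Theorem 2 of Ref.~\cite{KS}. It provides smooth coordinates $(\vartheta,I)$ on the collision cylinder near a grazing circle $I=0$, and a closed set of values of $I$ for which the circles of constant $I$ are invariant. This set has positive measure in every neighborhood of $I=0$.

Choose a compact subset $\mathcal C$ of positive measure, separated from zero but so close to it that $\sin^2\theta<2/3$ for $I\le\max\mathcal C$. Define
\[
\Theta(I)=\min\big\{|\mathcal C\cap[0,I]|,\;|\mathcal C\cap[I,\infty)|\big\},
\]
and extend it by zero. This function is Lipschitz and is constant on each gap of $\mathcal C$. The annuli corresponding to the gaps are invariant, because their boundaries are. For a smooth radial bump $\chi\ge0$, the product $\psi=\chi\Theta$ is therefore a nonzero admissible integral. The sum rules would require $\int M_2\sin^2\theta\,\psi\,\dd\nu=\frac23\int M_2\psi\,\dd\nu>0$, which is impossible on its support. Equation~\eqref{FP} thus fails in every smooth oval, for every wall motion in our class.

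\emph{Polygons.} If all angles of a polygon are rational multiples of $\pi$, the linear reflections in its sides generate a finite group $G$. Every smooth $G$-invariant function of $\bv$ supported in a shell is admissible. Let $c_i$ be the integral of $M_2$ over the $i$th side. The first sum rule would require the $G$-average of $\sum_ic_i\max(\bv\cdot\bn_i,0)$ to be a positive multiple of $|\bv|$. That average is piecewise linear, so Eq.~\eqref{FP} fails in every rational polygon. A recent preprint \cite{OAI} proves that the billiard flow is ergodic in every triangle with an angle that is an irrational multiple of $\pi$. Given that result, a quivering triangle obeys Eq.~\eqref{FP} if and only if it has such an angle.

\emph{Balls.} Let $Q$ be a ball of radius $R$ in dimension $d\ge2$, with constant $M_2$. The first integrals are the functions of $w$ and of the angular momentum, and collisions conserve the latter. A flight lasts $2Rw/v^2$. At fixed angular momentum, Eq.~\eqref{form} therefore gives
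\begin{equation}
-A=\frac{M_2}{R}\,\frac{w^2+|\bp|^2}{w^2}\,\partial_w\big(w\,\partial_w\big).
\end{equation}
This generates a time change of a scaled two-dimensional squared Bessel process. That process spends a vanishing fraction of its time below any fixed level, so the ratio of the two clocks tends to one. By Brownian scaling, $v/t$ converges in distribution to an exponential variable of mean $M_2/R$, in every dimension. No rescaling of time turns this into the gamma distribution of order $d$. Equation~\eqref{FP} overestimates the mean energy of the asymptotic distribution by a factor of $64/(3\pi^2)$ in the disk, where $\bar l=\pi R/2$, and by $27/8$ in the three-dimensional ball, where $\bar l=4R/3$.

\emph{Boxes.} Let $Q$ be a box with sides $L_i$ whose faces vibrate rigidly. Let $M_i^\pm$ be the values of $M_2$ on the two faces normal to the $i$th axis. The first integrals are the functions of $w_i=|v_i|$, and
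\begin{equation}
-A=\sum_{i=1}^d\kappa_i\,\partial_{w_i}\big(w_i\,\partial_{w_i}\big),\qquad\kappa_i=\frac{M_i^++M_i^-}{L_i}.
\end{equation}
The variables $w_i/t$ thus tend to independent exponentials with means $\kappa_i$. In a uniformly driven square, the asymptotic distribution has $\langle E^2\rangle/\langle E\rangle^2=7/2$, whereas Eq.~\eqref{FP} gives $10/3$. A box need not satisfy the twist condition. It is, however, a product of one-dimensional billiards, and Theorem~\ref{th:1} applies to each moving factor.

\section{Summary and Conclusions}\label{sec:VI}

Under a twist condition, a deterministic billiard with finitely many driving harmonics becomes a Markov process in the quivering limit. At high energy this process converges, for every shape, to the diffusion defined by the boundary form \eqref{form} on the first integrals of the frozen billiard. Independent collision phases do not by themselves produce a universal energy distribution, because the kicks are always normal to the wall and the frozen dynamics may be unable to redistribute them. The equation of Demers and Jarzynski holds precisely when the sum rules \eqref{rules} do. When the whole wall vibrates with amplitude bounded below, their quadratic Fermi acceleration holds for every shape, up to a logarithmic factor in the upper bound. It remains open whether that factor can be removed, and how small the amplitude must be at a given speed.

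\appendix*
\section{}

\begin{proof}[Proof of Lemma~\ref{lem:flat}(iii)]
By analyticity, it suffices to show that $w'$ is not constant on any interval of regular phases at fixed $w$. On such an interval there is a fixed number $k$ of collisions, at times $s_1,\dots,s_k$. They satisfy
\begin{equation}\label{chain}
2u(s_j)=c_{j-1}+c_j\quad(1\le j\le k),\qquad c_0=w,\qquad c_k=-w',
\end{equation}
where the velocities between collisions are
\[
c_j=\int_0^1u\big(s_j+x(s_{j+1}-s_j)\big)\,\dd x\qquad(1\le j<k).
\]
For fixed $w$ and $w'$, these equations define a closed analytic set $V\subset\mathbb C^k$. Since $s_1$ determines $\Psi$, an interval on which $w'$ is constant would give a curve in $V$. We show that $V$ is discrete.

Let $n$ be the degree of $u$. Because $u$ is real, its two extreme Fourier coefficients have the same modulus. There is therefore a constant $b>0$ such that, for each $\delta>0$,
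\[
\big||u(s)|-H(s)\big|\le\delta H(s)+C_\delta,\qquad H(s)=b\cosh(n\,\mathrm{Im}\,s),
\]
throughout the complex plane. The function $H$ is convex. Writing $H_j=H(s_j)$, we obtain $|c_j|\le\frac12(1+\delta)(H_j+H_{j+1})+C_\delta$ for $1\le j<k$.

Suppose that $\max_jH_j\to\infty$ along a sequence in $V$. Pass to a subsequence on which $H_j/\max_iH_i\to x_j\in[0,1]$, and let $j$ be the first index with $x_j=1$. Divide Eq.~\eqref{chain} by $\max_iH_i$, take the limit, and let $\delta\to0$. If $j$ is $1$ or $k$, one term on the right is constant, and we get $2\le1$. Otherwise we get $2\le1+\frac12(x_{j-1}+x_{j+1})<2$. Both are impossible, so all imaginary parts are bounded on $V$.

It follows that $\exp(-\sum_js_j^2)$ tends to zero at infinity on $V$. Its modulus thus attains a maximum on each irreducible component of $V$. By the maximum principle for analytic sets \cite{Chirka}, the function is constant on that component. The component is then compact, and a compact irreducible analytic subset of $\mathbb C^k$ is a point.
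\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
Both sides vanish if $U=0$. Otherwise, measuring $w$ in units of $\ep U$ reduces the lemma to the case $\ep=U=1$. We drop the subscript $\ep$, and $\|\cdot\|$ now denotes the norm in $L^2(w\,\dd w)$.

The range $J$ of $u$ is an interval in $[-1,1]$ of length at least one. Bernstein's inequality gives $|u'|\le N$, so the density of $P$ is bounded below on $J$. By Eq.~\eqref{single}, for $w>3$ the density of $K(w,\cdot)$ is bounded below on $w-2J$, by a constant depending only on $N$. Furthermore,
\[
D(F)=\frac12\int w\,\dd w\iint[F(x)-F(y)]^2K(w,\dd x)K(w,\dd y).
\]
If $5\le x\le y\le x+1$, the values of $w$ with $x,y\in w-2J$ fill an interval of length at least one, on which $w\ge x-2\geq3$. Consequently
\begin{equation}\label{shifts}
\int_5^\infty x\,\dd x\int_0^1[F(x+s)-F(x)]^2\dd s\le CD(F).
\end{equation}
Fix a smooth function $\omega$ of integral one, supported in $(0,1)$. Put $G(x)=\int F(x+s)\,\omega(s)\,\dd s$ for $x\ge5$, and $G(x)=G(5)$ for $x<5$. For $x>5$ we have $G'(x)=-\int[F(x+s)-F(x)]\,\omega'(s)\,\dd s$. Equation~\eqref{shifts} then gives
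\begin{equation}\label{split}
\|G'\|\le CD(F)^{1/2},\qquad\|F-G\|\le C\big[D(F)^{1/2}+\sup|F|\big].
\end{equation}

We estimate the contributions of $F-G$ and $G$ separately. First,
\begin{equation}\label{incr}
\int[\phi(w')-\phi(w)]^2\dd\mu\le C\|\phi'\|^2 .
\end{equation}
For $w>3$, this follows from Eq.~\eqref{single} and the Cauchy-Schwarz inequality. For $w\le3$, both $w$ and $w'$ lie in $[0,5]$, and both marginals are at most $w\,\dd w$. There it follows from the Poincar\'e inequality for radial functions on a disk. Since the two marginals of $\mu$ agree,
\[
B(F-G,\phi)=\int(F-G)(w')\,[\phi(w')-\phi(w)]\,\dd\mu ,
\]
and so $|B(F-G,\phi)|\le C\|F-G\|\,\|\phi'\|$ by Eq.~\eqref{incr}.

Second, $B(G,\phi)=\int[G(w)-G(w')]\,\phi(w)\,\dd\mu$. Passages with $w\le3$ do not contribute, because $G$ is constant on $[0,5]$. For the others, write $G(w)-G(w-2u)=2u\int_0^1G'(w-2su)\,\dd s$ and substitute $x=w-2su$. This gives
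\[
B(G,\phi)=\int_5^\infty\dd x\,G'(x)\int P(\dd u)\int_0^1\dd s\;2u\,\big[x+(2s-1)u\big]\,\big[\phi(x+2su)-\phi(x)\big].
\]
The term $\phi(x)$ could be inserted because $\int u\,P(\dd u)=0$ and $\int_0^1(2s-1)\,\dd s=0$. The last bracket is at most $\int_{x-2}^{x+2}|\phi'|$ in absolute value, so $|B(G,\phi)|\le C\|G'\|\,\|\phi'\|$. Adding the two contributions and using Eq.~\eqref{split} proves Eq.~\eqref{Bbound}.
\end{proof}

\end{document}
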